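# Sinkhorn Distributionally Robust Optimization Is Statistically Optimal: The Exact Radius and a Separation from Wasserstein DRO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a Sinkhorn ball around $n$ samples must be in order to contain the distribution that generated them. For the quadratic cost in dimension $d\ge7$, and for every compactly supported density with finite Fisher information, we obtain the asymptotically optimal regularization and radius in closed form. The radius has order $n^{-4/(d+2)}$, whereas a Wasserstein ball needs $n^{-2/d}$ in the same units. At this scaling, Sinkhorn DRO produces risk certificates and decisions that attain the minimax rate simultaneously for bounded, Hölder and Lipschitz losses. Wasserstein DRO is polynomially worse for every choice of radius. For $d\ge5$ a strict advantage persists under finite entropy alone, a condition without which no Sinkhorn ball contains the true distribution.

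## 1. Introduction

The in-sample cost of a data-driven decision is usually too optimistic. Distributionally robust optimization (DRO) corrects it by reporting the worst expected loss over an ambiguity set. If that set contains the true distribution, the reported value is an upper bound for every loss and every decision at once. The quality of the bound depends on how small the set can be made. For Wasserstein balls in high dimension the answer is classical: the ball must extend to distance about $n^{-1/d}$ [2, 3].

Wang, Gao and Xie [1] replaced the Wasserstein distance by its entropic regularization and called the resulting model Sinkhorn DRO. They proved strong duality and designed a stochastic algorithm. They also argued, with experimental support, that the model should be less conservative when the true distribution is continuous. They left open its statistical guarantees and the choice of its two hyper-parameters. Does entropic regularization improve statistical accuracy, and if so, by how much?

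We answer this question for the quadratic transport cost. Table 1 summarizes the answer.

**Table 1.** Radius needed to contain the true distribution (in units of squared distance), and the largest resulting overestimate of the risk.

| Method | True distribution | Radius | Lipschitz losses | Bounded losses |
|---|---|---|---|---|
| Wasserstein DRO | any density | $\gtrsim n^{-2/d}$ | $\gtrsim n^{-1/d}$ | $\gtrsim 1$ |
| Sinkhorn DRO, $d\ge5$ | finite entropy | $o(n^{-2/d})$ | $o(n^{-1/d})$ | $o(1)$ |
| Sinkhorn DRO, $d\ge7$ | finite Fisher information | $\asymp n^{-4/(d+2)}$ | $\lesssim n^{-2/(d+2)}$ | $\lesssim n^{-1/(d+2)}$ |
| Any method | worst case under a Fisher information bound | | $\gtrsim n^{-2/(d+2)}$ | $\gtrsim n^{-1/(d+2)}$ |

Our contributions are as follows.

(I) We find the exact asymptotics of the smallest valid radius (Theorem 1). It is the sum of a Fisher information term and a sampling term whose constant involves the Riemann zeta function. The density may vanish, be unbounded, or have disconnected support.

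(II) We prove a finite-sample bound on this radius under finite entropy. For $d\ge5$, whenever a Sinkhorn ball can contain the true distribution at all, it can do so at a radius of smaller order than a Wasserstein ball.

(III) We show that a single Sinkhorn ball is minimax optimal for all Hölder classes of losses, including discontinuous ones, with no restriction on the decision set (Theorems 2 and 3).

(IV) We show that no tuning of Wasserstein DRO matches this, either in its certificate or in its decision (Theorem 3). For accuracy $\delta$ on Lipschitz losses it needs order $\delta^{-d}$ samples, while Sinkhorn DRO needs order $\delta^{-(d+2)/2}$.

### Related Literature

We begin with the closest work. Azizian, Iutzeler and Malick [4] and Le and Malick [5] prove generalization bounds for regularized Wasserstein DRO over a given class of losses. Feng et al. [6] give a finite-sample guarantee for a Sinkhorn ambiguity set in state estimation. Van Parys [7] derives entropic transport ambiguity sets from large deviations when the observations carry known noise. We know of no earlier result that identifies the optimal radius, or that proves a better rate for Sinkhorn DRO than for Wasserstein DRO.

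*On guarantees for DRO.* For a fixed loss class of low complexity, a radius too small to contain the true distribution can still give valid bounds [8, 9]; see also [10]. We follow the loss-independent approach of [2].

*On density estimation.* The exponent $(s+\alpha)/(d+2s)$ in Theorem 2 is the known minimax exponent for estimating an $s$-smooth density against $\alpha$-smooth test functions [11]. Niles-Weed and Berthet [12] and Divol [13] obtain corresponding rates in higher-order Wasserstein distances for densities bounded below, and [12] also treats vanishing densities of low Hölder smoothness. What is new here is that the Sinkhorn ball around the raw empirical distribution attains these rates, for all $\alpha$ at once.

*On entropic transport and matching.* The population term $\epsilon^2I/8$ appears in [14, 15]. Second-order limits for empirical entropic transport at fixed $\epsilon$ are known [16], as is the estimate in Lemma 2 [17]. Our proofs borrow dyadic transport from [18], linearization and localization to cubes from random matching [19, 20], and a Hamilton–Jacobi argument from Ledoux [21]. The last step of the coupling in Lemma 1 is the backward step of the proximal sampler [22].

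Section 2 describes the model. Section 3 determines the radius, and Section 4 derives the performance guarantees and lower bounds. Section 5 concludes. The remaining proofs are in the Supplement.

## 2. Model Setup

*Notation.* Write $\mu f=\int f\,d\mu$. Let $\varphi_t$ be the density of $\mathcal N(0,tI_d)$, with $\varphi=\varphi_1$. Put $\mu_t=\mu*\varphi_t$, $Q_x^t=\mathcal N(x,tI_d)$ and $Q^tf(x)=Q^t_xf$. We write $W_q$ for the Wasserstein distance of order $q$, and $\mathrm{KL}$, $\chi^2$, $\mathrm{TV}$ for the usual divergences. For $\alpha\in[0,1]$ let
$$[f]_\alpha=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.$$
Thus $[f]_0$ is the oscillation of $f$ and $[f]_1$ is its Lipschitz constant. Constants $c,C>0$ depend only on $d$ unless stated otherwise.

**Assumption 1.** The samples $X_1,\dots,X_n$ are independent with law $P$ supported in $[0,1]^d$, where $d\ge3$. The law $P$ has a density $p$ with entropy $H(P)=-\int p\log p>-\infty$.

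Let $\widehat P$ be the empirical distribution.

**Definition 1 (Sinkhorn ball).** For $\epsilon>0$, let
$$D_\epsilon(\mu,\nu)=\inf\Big\{\int \mathrm{KL}(\gamma_x\|Q_x^\epsilon)\,d\mu(x):\ \int\gamma_x\,d\mu(x)=\nu\Big\},$$
where the infimum is over Markov kernels $\gamma$. We call the objective the *cost* of $\gamma$, and $\nu$ its *output*. The Sinkhorn ball, the robust risk and the *critical radius* are
$$\mathbb B=\{\nu:\epsilon D_\epsilon(\widehat P,\nu)\le\bar\rho\},\qquad \widehat R(f)=\sup_{\nu\in\mathbb B}\nu f,\qquad \rho_n^*(\epsilon)=\epsilon D_\epsilon(\widehat P,P).$$

By [1, Lemma 2], $\mathbb B$ is the ambiguity set of [1] for the cost $\frac12|x-z|^2$ and the Lebesgue reference measure. Here $\bar\rho=\rho+\frac{d\epsilon}2\log(2\pi\epsilon)$ is the shifted radius used there.

**Remark 1 (Role of the critical radius).** The ball is convex and weakly compact, since sublevel sets of relative entropy are. By separation, $\widehat R(f)\ge Pf$ holds for all bounded continuous $f$ if and only if $\bar\rho\ge\rho_n^*(\epsilon)$. Finite entropy is necessary for this, because $P\in\mathbb B$ implies $\mathrm{KL}(P\|\widehat P_\epsilon)<\infty$ and $\widehat P_\epsilon$ has a bounded density.

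**Definition 2 (Entropy modulus).** Let $\omega(t)=H(P_t)-H(P)$. For $s\in(0,1]$ and $A\ge1$, let $\mathcal P(s,A)$ be the set of laws satisfying Assumption 1 and $\omega(t)\le At^s$ for all $t>0$.

Let $I(P)=4\int_{\mathbb R^d}|\nabla\sqrt p|^2$ be the Fisher information. We use the joint convexity of $W_2^2$, its contraction under convolution, and four standard facts.

**(F1)** De Bruijn's identity reads $\omega(t)=\frac12\int_0^tI(P_u)\,du$. Moreover $I(P_u)\le\min\{I(P),d/u\}$, and $I(P_u)\to I(P)$ as $u\downarrow0$. The curve $P_u$ solves the continuity equation with velocity $-\frac12\nabla\log p_u$. The $W_2$-length of a solution of that equation is at most the time integral of the $L^2$ norm of its velocity [23, Theorem 8.3.1]. Hence $W_2^2(P_t,P)\le t\,\omega(t)/2$.

**(F2)** Talagrand's inequality [24] states that $W_2^2(\mu,Q_x^t)\le2t\,\mathrm{KL}(\mu\|Q_x^t)$.

**(F3)** Gibbs' inequality states that $\mu f\le \mathrm{KL}(\mu\|\nu)+\log\nu e^f$.

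**(F4)** If $\nu$ is supported in a cube of side $L$, then $W_2^2(\mu,\nu*\varphi)\le C_L\,\chi^2(\mu\|\nu*\varphi)$. Indeed, $\nu*\varphi$ has a Poincaré constant bounded in terms of $L$ and $d$ [25], and $W_2(\mu,\mu')\le2\|\mu-\mu'\|_{\dot H^{-1}(\mu')}$ [26].

By (F1), $\omega$ is nondecreasing and $\omega(0+)=0$. Also, $\mathcal P(1,A)$ consists exactly of the laws on the cube with $I(P)\le2A$.

## 3. The Critical Radius

### 3.1 Main Theorem

Define
$$J(\ell)=\Big(\int_\ell^4u^{-d/4}\,\omega(u^2)^{1/4}\,du\Big)^2,\qquad c_d=\frac{\zeta(d/2)}{2(4\pi)^{d/2}},\qquad V=\mathrm{Leb}\{p>0\}.$$

**Theorem 1 (Critical radius).** *Under Assumption 1, the following hold.*

*(I) For $\epsilon\in(0,1]$ and $\eta\in(0,1)$, with probability at least $1-\eta$,*
$$\rho_n^*(\epsilon)\le C\Big(\epsilon\,\omega(\epsilon)+\frac{\epsilon^{1-d/2}}n+\frac{J(\sqrt\epsilon)+\sqrt{\log(1/\eta)}}{\sqrt n}\Big).$$

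*(II) If $d\ge5$, there are sequences $\epsilon_n\ge n^{-2/d}$ and $\bar\rho_n=o(n^{-2/d})$ such that $P\in\mathbb B$ with probability tending to one.*

*(III) Let $d\ge7$ and $I=I(P)<\infty$. If $\epsilon\asymp n^{-2/(d+2)}$, then almost surely and in mean,*
$$\rho_n^*(\epsilon)=(1+o(1))\Big(\frac{I\epsilon^2}8+\frac{c_dV\epsilon^{1-d/2}}n\Big).\tag{1}$$
*If instead $\epsilon\, n^{2/(d+2)}$ tends to $0$ or to $\infty$, then $n^{4/(d+2)}\rho_n^*(\epsilon)\to\infty$ almost surely.*

### 3.2 Discussions

**Remark 2 (Choice of hyper-parameters).** Minimizing the right side of (1) gives
$$\epsilon^\star=\Big(\frac{(d-2)\,\zeta(d/2)\,V}{(4\pi)^{d/2}\,I\,n}\Big)^{2/(d+2)},\qquad \bar\rho^\star=\frac{d+2}{8(d-2)}\,I\,(\epsilon^\star)^2 .$$
This is a sharp threshold. Fix $\delta\in(0,1)$. With parameters $(\epsilon^\star,(1+\delta)\bar\rho^\star)$, the ball contains $P$ with probability tending to one. With radius $(1-\delta)\bar\rho^\star$, that probability tends to zero for every deterministic sequence $\epsilon_n$, however smooth $p$ is.

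Only an upper bound on $I$ is needed for validity, since $V\le1$. The kernel width $\sqrt{\epsilon^\star}\asymp n^{-1/(d+2)}$ is smaller than the classical density estimation bandwidth discussed in [1].

**Remark 3 (Meaning of the two terms).** The first term of (1) pays for undoing the spreading caused by the kernel. The second pays for removing the sampling noise. Informally, a fluctuation of frequency $\xi$ contributes $\frac1{2n}\sum_{k\ge1}e^{-k\epsilon|\xi|^2}$ to $D_\epsilon$, and summing over frequencies produces $\zeta(d/2)$.

**Remark 4 (Low dimensions).** Some restriction on $d$ is necessary. Suppose $P$ has two components at positive distance from a separating hyperplane, and let $S$ be one of the two half-spaces. Applying (F3) to $c\,\epsilon^{-1}1_S$ with small $c>0$ gives
$$\rho_n^*(\epsilon)\ge c\,(P-\widehat P)(S)-\epsilon e^{-c'/\epsilon}.$$
For polynomially small $\epsilon$, the right side has order $n^{-1/2}$ with constant probability. This exceeds $n^{-4/(d+2)}$ when $d<6$.

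### 3.3 Proof of Theorem 1

The first lemma shows that a kernel need only reach $P$ approximately in $W_2$.

**Lemma 1 (Three-step coupling).** *For $a,t>0$ and every law $\nu$,*
$$D_{a+2t}(\widehat P,P)\le D_a(\widehat P,\nu)+\frac{W_2^2(\nu,P)}{2t}+\omega(t).$$

*Proof.* Draw $Z_0\sim\widehat P$, and draw $Z_1\sim\nu$ from any admissible kernel. Couple $Y\sim P$ optimally with $Z_1$, and draw $Z_2\sim Q^t_Y$. Finally, draw $Z_3$ from the density $z\mapsto p(z)\varphi_t(Z_2-z)/p_t(Z_2)$. Then $Z_2\sim P_t$ and $Z_3\sim P$.

Compare the Markov chain $(Z_0,\dots,Z_3)$ with a Gaussian walk started from $\widehat P$ whose steps have variances $a,t,t$. By the chain rule, the relative entropy is a sum of three terms. The first is the cost of the kernel. The second is at most $\mathbb E|Y-Z_1|^2/(2t)$, by convexity. The third is $\mathbb E\log\big(p(Z_3)/p_t(Z_2)\big)=\omega(t)$. Passing to the pair $(Z_0,Z_3)$ does not increase relative entropy. ∎

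We estimate the $W_2$ term separately below and above the kernel width.

**Lemma 2 (Fine scales).** *Let $\nu$ be a law on a cube of side $L$, and let $\widehat\nu$ be the empirical law of $N$ samples from $\nu$. Then $\mathbb EW_2^2(\widehat\nu*\varphi,\nu*\varphi)\le C_L/N$.*

*Proof.* Let $\varphi^+(z)$ and $\varphi^-(z)$ be the maximum and minimum of $\varphi(z-x)$ over $x$ in the cube. The function $(\varphi^+)^2/\varphi^-$ is integrable, and
$$\mathbb E\chi^2(\widehat\nu*\varphi\|\nu*\varphi)\le N^{-1}\int(\varphi^+)^2/\varphi^-.$$
Apply (F4). ∎

Let $\mathcal K_\ell$ consist of the cubes of the grid $\ell\mathbb Z^d$ that have positive $P$-mass. Put $P_K=P(\cdot\mid K)$ and
$$P^\ell=\sum_{K\in\mathcal K_\ell}\widehat P(K)\,P_K .$$
Given the counts $N_K=n\widehat P(K)$, the samples in $K$ are independent with law $P_K$. The next lemma, proved in Section EC.1, replaces the usual lower bound on the density.

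**Lemma 3 (Coarse scales).** *For $\ell\in(0,1]$, we have $\mathbb EW_2^2(P^\ell,P)\le C\big(\ell^{2-d}/n+J(2\ell)/\sqrt n\big)$.*

*Proof of Theorem 1(I) and (II).* Take $a=t=\epsilon/3$ and $\nu=\widehat P_t$ in Lemma 1. This gives
$$\rho_n^*(3t)\le\tfrac32W_2^2(\widehat P_t,P)+3t\,\omega(t).\tag{2}$$
With $\ell=\sqrt t$, the triangle inequality gives
$$W_2(\widehat P_t,P)\le W_2(\widehat P_t,P^\ell*\varphi_t)+W_2(P^\ell,P)+W_2(P_t,P).$$
For the first term, use convexity and apply Lemma 2 in each rescaled cube. An occupied cube contributes at most $(N_K/n)\,Ct/N_K$ to the mean square, so the total is at most $Ct^{1-d/2}/n$. Lemma 3 and (F1) bound the other two terms. Since $2\ell\ge\sqrt\epsilon$, we obtain the bound in (I) for $\mathbb E\rho_n^*$, without the logarithmic term.

Next, $\rho_n^*(\epsilon)$ is the infimum of $\frac\epsilon n\sum_i\mathrm{KL}(\gamma_i\|Q^\epsilon_{X_i})$ over laws $\gamma_i$ with average $P$. These laws are supported in the unit cube, so moving one sample changes the objective by at most $d/(2n)$. McDiarmid's inequality gives, for each sign,
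$$\Pr\{\pm(\rho_n^*-\mathbb E\rho_n^*)\ge u\}\le e^{-8nu^2/d^2}.\tag{3}$$
This proves (I).

If $d\ge5$, then $\omega(0+)=0$ implies $J(\ell)=o(\ell^{2-d/2})$. Take $\eta=1/n$ and $\epsilon=\kappa n^{-2/d}$ with fixed $\kappa\ge1$. The bound in (I) becomes $(C\kappa^{1-d/2}+o(1))\,n^{-2/d}$. Letting $\kappa\to\infty$ slowly proves (II). ∎

For part (III) we need a smooth substitute for $\frac12\log p$, and a kernel that removes the sampling noise at the optimal cost.

**Lemma 4.** *If $I<\infty$, then for every $\beta>0$ there is $b\in C_c^\infty(\mathbb R^d)$ such that*
$$P|\nabla b|^2\le I/4,\qquad P(|\nabla b|^2+\Delta b)\le-I/4+\beta^2.$$

*Proof.* Take $b=\frac12\varphi_u*\log p_u$, cut off outside a neighborhood of the cube. Jensen's inequality gives $P|\nabla b|^2\le I(P_u)/4$. Integration by parts gives $P\Delta b=-I(P_u)/2$. By (F1), it suffices to take $u$ small. ∎

**Lemma 5 (Noise removal).** *Let $d\ge7$, $I<\infty$, $a\asymp n^{-2/(d+2)}$ and $\theta>0$. For large $n$ there is a data-dependent kernel $\gamma$ with $d\gamma_x/dQ_x^a\in[\frac12,\frac32]$ whose cost and output $\nu$ satisfy*
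$$\mathbb E\int\mathrm{KL}(\gamma_x\|Q_x^a)\,d\widehat P(x)\le\frac{c_dV+\theta}{na^{d/2}},\qquad \mathbb EW_2^2(\nu,P_a)\le\theta a^2.$$

Lemma 5 is proved in Section EC.2.

*Proof of Theorem 1(III).* Suppose first that $\epsilon\asymp n^{-2/(d+2)}$. Put $v=1/(n\epsilon^{d/2})$, so that $v\asymp\epsilon$. Since $4/(d+2)<1/2$, inequality (3) and the Borel–Cantelli lemma reduce (1) to
$$\mathbb ED_\epsilon(\widehat P,P)=I\epsilon/8+c_dVv+o(\epsilon).\tag{4}$$

*Step 1: lower bound in (4).* Fix $b$ from Lemma 4, an integer $M$ and $\delta>0$. Constants in this step may depend on them. Write $Q=Q^\epsilon$, and define
$$\Psi=\sum_{k=1}^M\varphi_{2k-1},\qquad \Psi^\epsilon(z)=\epsilon^{-d/2}\Psi(z/\sqrt\epsilon),\qquad g=-\frac{(\widehat P-P)*\Psi^\epsilon}{p_{2M\epsilon}+\delta}.$$
Apply (F3) to $b+g$. Since $\mathbb Eg=0$ and the samples are exchangeable,
$$\mathbb ED_\epsilon(\widehat P,P)\ge Pb-\mathbb E\log Qe^{b+g}(X_1).\tag{5}$$

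Condition on $X_1=x$, where $x$ is a Lebesgue point of $p$, and write $\mathbb E_x$ for the conditional expectation. Both $\Psi$ and $\Psi^2$ are at most $C\varphi_{2M}$. Hence, uniformly in $x$ and $z$, the variable $g(z)$ has mean $O(v)$ and variance $O(v)$, and is a sum of independent terms of size $O(v)$.

By Bernstein's inequality, $g(z)/\sqrt\epsilon$ has a uniformly bounded exponential moment. So does $(b(z)-b(x))/\sqrt\epsilon$ under $Q_x$. Center $b+g$ under $Q_x$, and use $\log y\le y-1$ and Taylor's formula. This gives
$$\mathbb E_x\log Qe^{b+g}(x)\le \mathbb E_x\big[Q(b+g)(x)+\tfrac12\mathrm{Var}_{Q_x}(b+g)\big]+O(\epsilon^{3/2}).\tag{6}$$

Put $w=1/(p(x)+\delta)$. For $z=x+\sqrt\epsilon u$ and $z'=x+\sqrt\epsilon u'$, the Lebesgue point property gives
$$v^{-1}\mathbb E_xg(z)\to-w\Psi(u),\qquad v^{-1}\mathrm{Cov}_x\big(g(z),g(z')\big)\to p(x)w^2(\Psi*\Psi)(u-u').$$
Both left sides are bounded uniformly in $x,u,u'$. Let
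$$Z_M=(\Psi*\varphi)(0)=\sum_{k=1}^M(4\pi k)^{-d/2}.$$
Since $\Psi-\Psi*\varphi_2=\varphi-\varphi_{2M+1}$, we have $(\Psi*\Psi)(0)-(\Psi*\Psi*\varphi_2)(0)\le Z_M$. Integrating over independent standard Gaussians $u,u'$ therefore yields
$$\mathbb E_xQg(x)=-v\big(wZ_M+o(1)\big),\qquad \mathbb E_x\mathrm{Var}_{Q_x}g\le v\big(p(x)w^2Z_M+o(1)\big).$$

The cross term $\mathbb E_x\mathrm{Cov}_{Q_x}(b,g)$ is $O(v\sqrt\epsilon)$. The terms of (6) that involve only $b$ sum to $b(x)+\frac\epsilon2(\Delta b+|\nabla b|^2)(x)+o(\epsilon)$. Substituting in (5) and using dominated convergence,
$$\mathbb ED_\epsilon(\widehat P,P)\ge\frac\epsilon2\Big(\frac I4-\beta^2\Big)+vZ_M\int\Big(\frac p{p+\delta}-\frac{p^2}{2(p+\delta)^2}\Big)dx+o(\epsilon).$$
The integral tends to $V/2$ as $\delta\downarrow0$, and $Z_M\to2c_d$ as $M\to\infty$. Letting $\beta\downarrow0$ proves the lower bound.

*Step 2: upper bound in (4).* Fix $\eta\in(0,\frac14)$, and put $t=\eta\epsilon$ and $a=\epsilon-2t$. Take $b$ from Lemma 4, and take $\gamma$ and $\nu$ from Lemma 5. For large $n$, the map $T_u(z)=z+u\nabla b(z)$ is a $2$-Lipschitz diffeomorphism for all $u\le a$. We use the kernel $(T_a)_\#\gamma_x$.

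By a change of variables, its cost equals the cost of $\gamma$ plus $\iint\Xi\,d\gamma_x\,d\widehat P$, where
$$\Xi(x,z)=\langle z-x,\nabla b(z)\rangle+\tfrac a2|\nabla b(z)|^2-\log\det\big(I_d+a\nabla^2b(z)\big).$$
If $\gamma_x$ were $Q_x^a$, Gaussian integration by parts would give this integral the mean
$$\tfrac a2P|\nabla b|^2+O(a^2)\le aI/8+O(a^2).$$

To restore $\gamma_x$, write $\Xi=b(z)-b(x)+\Xi'$, where $|\Xi'|\le C_b(a+|z-x|^2)$. The part $b(z)-b(x)$ changes the mean by
$$\mathbb E(\nu-\widehat P_a)b=\mathbb E(\nu-P_a)b\le[b]_1\sqrt\theta\,a.$$
For the part $\Xi'$, the bound on the density ratio gives $\chi^2(\gamma_x\|Q_x^a)\le3\,\mathrm{KL}(\gamma_x\|Q_x^a)$. By Cauchy–Schwarz, this part changes the mean by $O(a^{3/2})$.

We next bound the distance from the output to $P$. At the point $T_u(z)$, the curve $u\mapsto(T_u)_\#P_u$ has velocity
$$\nabla b(z)-\tfrac12\big(I_d+u\nabla^2b(z)\big)\nabla\log p_u(z).$$
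The Hessian term has norm $O(u)$ in $L^2(P_u)$, and
$$P_u\big|\nabla b-\tfrac12\nabla\log p_u\big|^2=P_u(|\nabla b|^2+\Delta b)+\tfrac14I(P_u)\le\beta^2+o(1).$$
By (F1), $W_2((T_a)_\#P_a,P)\le(\beta+o(1))a$. Consequently
$$\mathbb EW_2^2\big((T_a)_\#\nu,P\big)\le(8\theta+2\beta^2+o(1))\,a^2.$$
Lemma 1 now gives
$$\mathbb ED_\epsilon(\widehat P,P)\le\frac{c_dV+\theta}{na^{d/2}}+\frac{aI}8+[b]_1\sqrt\theta\,a+\frac{(4\theta+\beta^2)a^2}{t}+\frac{tI}2+o(\epsilon).$$
Let $n\to\infty$, then $\theta\downarrow0$, then $\beta\downarrow0$, and finally $\eta\downarrow0$. This proves (4).

*Step 3: other scalings.* By (F2) and convexity, $W_2^2(\widehat P_\epsilon,P)\le2\rho_n^*(\epsilon)$.

Suppose $\epsilon n^{2/(d+2)}\to\infty$. Comparing second moments gives
$$W_2(\widehat P_\epsilon,P)\ge\big(\widehat P|x|^2+d\epsilon\big)^{1/2}-\big(P|x|^2\big)^{1/2}.$$
Almost surely $(\widehat P-P)|x|^2=o(n^{-1/3})$, so the right side is eventually at least $c\min\{\epsilon,1\}$. This proves the claim in this case.

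Suppose $\epsilon n^{2/(d+2)}\to0$, and put $t=\kappa n^{-2/(d+2)}$ for a fixed $\kappa>0$. Convolution with $\varphi_{t-\epsilon}$ and (F1) give
$$W_2(\widehat P_t,P)\le\sqrt{2\rho_n^*(\epsilon)}+t\sqrt I/2.$$
By (2), $\rho_n^*(3t)\le6\rho_n^*(\epsilon)+3It^2$. Apply (1) to the left side and let $\kappa\downarrow0$. ∎

## 4. Out-of-Sample Performance

In this section, constants may also depend on $s$.

### 4.1 Guarantees for Sinkhorn DRO

**Lemma 6 (Width of the ball).** *If $P\in\mathbb B$, then for every $\alpha\in[0,1]$ and every measurable $f$ with $[f]_\alpha<\infty$,*
$$Pf\le\widehat R(f)\le Pf+5\,[f]_\alpha\,\epsilon^{(\alpha-1)/2}\sqrt{\bar\rho}.$$

*Proof.* We may assume $[f]_\alpha=1$. Put $h=\sqrt\epsilon$ and $f_1(x)=\inf_y\{f(y)+h^{\alpha-1}|x-y|\}$. Then $f_1$ is $h^{\alpha-1}$-Lipschitz and $0\le f-f_1\le h^\alpha$.

Under $Q_x^\epsilon$, the function $f_1$ is sub-Gaussian with parameter $h^\alpha$ by Gaussian concentration. The function $f-f_1$ is sub-Gaussian with parameter $h^\alpha/2$ by Hoeffding's lemma. Hence $f$ is sub-Gaussian with parameter $\sigma=\frac32h^\alpha$. By (F3), for $\nu\in\mathbb B$ and $\lambda>0$,
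$$\nu f\le\lambda\bar\rho+\lambda\epsilon\,\widehat P\log Q^\epsilon e^{f/(\lambda\epsilon)}\le\widehat P_\epsilon f+\lambda\bar\rho+\frac{\sigma^2}{2\lambda\epsilon}.\tag{7}$$
Optimizing over $\lambda$, and repeating with $-f$, gives $|\nu f-\widehat P_\epsilon f|\le\sigma\sqrt{2\bar\rho/\epsilon}$. Apply this to both $\nu$ and $P$. ∎

**Theorem 2 (Certificates and decisions).**

*(I) Let $d>4+2s$, $\epsilon=n^{-2/(d+2s)}$ and $\bar\rho=C_0A\epsilon^{1+s}$, for a suitable $C_0=C_0(d,s)$. For every $P\in\mathcal P(s,A)$, with probability at least $1-\exp(-n^{(d-4-2s)/(d+2s)})$,*
$$Pf\le\widehat R(f)\le Pf+C\sqrt A\,[f]_\alpha\,n^{-\frac{s+\alpha}{d+2s}}$$
*for all $\alpha\in[0,1]$ and all measurable $f$ with $[f]_\alpha<\infty$.*

*On the same event, let $\mathcal F$ be any family of measurable losses, each bounded below or with some finite seminorm $[\cdot]_\alpha$. Every minimizer $\hat f$ of $\widehat R$ over $\mathcal F$ satisfies*
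$$P\hat f\le\widehat R(\hat f)\le\inf_{f\in\mathcal F,\ \alpha\in[0,1]}\Big\{Pf+C\sqrt A\,[f]_\alpha\,n^{-\frac{s+\alpha}{d+2s}}\Big\}.$$

*(II) Let $d\ge5$, and suppose only Assumption 1. With the tuning of Theorem 1(II), both statements hold with probability tending to one, with $C\sqrt A\,n^{-(s+\alpha)/(d+2s)}$ replaced by $o(n^{-\alpha/d})$.*

*Proof.* If $\omega(t)\le At^s$ and $d>4+2s$, then
$$J(\ell)\le C\sqrt A\,\ell^{2+s-d/2}.\tag{8}$$
Choose $\log(1/\eta)=n\epsilon^{2+2s}$. Every term in Theorem 1(I) is then at most $CA\epsilon^{1+s}$, so $P\in\mathbb B$ with the stated probability. Lemma 6 gives the first display. The second follows from $P\hat f\le\widehat R(\hat f)\le\widehat R(f)$. Part (II) follows in the same way from Theorem 1(II). ∎

The bound on the decision involves only the regularity of the comparison loss $f$. The other members of $\mathcal F$ may be arbitrarily irregular.

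**Remark 5 (Computation).** For losses with values in $[0,B]$, the complexity bound of [1, Theorem 2] contains the factor $\exp(4B/(\lambda\epsilon))$. This seems to forbid $\epsilon\to0$, but the factor stays bounded at our tuning.

Take $s=1$, fix $\alpha$, and fix $\lambda=\sigma/\sqrt{2\epsilon\bar\rho}$ with $\sigma=\frac32\epsilon^{\alpha/2}$. The middle expression in (7) is the objective minimized by the algorithm of [1]. It dominates $\widehat R(f)$, and by the proof of Lemma 6 it obeys the same upper bound as $\widehat R$ over the class $[f]_\alpha\le1$. For this multiplier, $1/(\lambda\epsilon)\le C\sqrt A\,\epsilon^{(1-\alpha)/2}=O(1)$.

### 4.2 Optimality and Comparison with Wasserstein DRO

The *excess risk* of $\hat f\in\mathcal F$ is $P\hat f-\inf_{f\in\mathcal F}Pf$.

**Theorem 3 (Lower bounds).**

*(I) Let $\alpha\in[0,1]$, let $A\ge A_0(d,s)$, and let $n$ be large. There is a convex family $\mathcal F$ of losses with $[f]_\alpha\le1$ with the following property. For every decision rule there is $P\in\mathcal P(s,A)$ under which the excess risk is at least $c\,n^{-(s+\alpha)/(d+2s)}$ with probability greater than $1/3$.*

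*Consequently, suppose a data-driven certificate $R$ satisfies $Pf\le R(f)\le Pf+w$ for all $f\in\mathcal F$, with probability at least $2/3$ under every $P\in\mathcal P(s,A)$. Then $w\ge c\,n^{-(s+\alpha)/(d+2s)}$.*

*(II) Let $P$ satisfy Assumption 1, and let $\alpha\in[0,1]$. For every sample, every ambiguity set containing $\widehat P$ overestimates $Pf$ by at least $c_P\,n^{-\alpha/d}$ for some $f$ with $[f]_\alpha\le1$. In particular, $W_1(\widehat P,P)\ge c_P\,n^{-1/d}$.*

*(III) Let $P$ satisfy Assumption 1. There are convex families $\mathcal F_n$ of $1$-Lipschitz losses for which the following holds with probability tending to one. For every order $q\in[1,\infty]$ and every radius $\varrho\ge0$, every minimizer over $\mathcal F_n$ of $\sup\{\nu f:W_q(\widehat P,\nu)\le\varrho\}$ has excess risk at least $c_P\,n^{-1/d}$.*

Part (I) adapts Assouad's method [27] and is proved in Section EC.3. Part (II) is Dudley's classical argument [28]. It covers Wasserstein, $\phi$-divergence and maximum mean discrepancy balls. Part (III) covers sample average approximation, and also a radius selected with knowledge of $P$.

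*Proof of (II).* By absolute continuity there is $r=c'_Pn^{-1/d}$, with $c_P'\le1$, such that any $n$ balls of radius $r$ have total $P$-mass at most $\frac12$. Let
$$f(z)=-r^\alpha\min\Big\{1,\ \min_i|z-X_i|/r\Big\}.$$
Then $[f]_\alpha\le1$ and $\widehat Pf-Pf\ge r^\alpha/2$. ∎

*Proof of (III).* With $r$ as above, $W:=W_1(\widehat P,P)\ge r/2$. Let $f^*(z)=z_1-Pz_1$ and
$$\mathcal F_n=\big\{\tau f^*+g:\ \tau\in[0,1],\ [g]_1\le1-\tau,\ Pg=(1-\tau)r/8\big\}.$$
This family is convex, and a member with parameter $\tau$ has excess risk $(1-\tau)r/8$. Since $d\ge3$, the event $|\widehat Pf^*|\le r/8$ has probability tending to one. We work on this event.

The constant loss $r/8$ has robust value $r/8$. A Kantorovich potential with $Pg=r/8$ and $\widehat Pg=r/8-W$ has robust value at most $r/8-W+\varrho$. The optimal value is therefore at most $r/8-(W-\varrho)_+$.

Now consider a member with $\tau\ge0.9$. Translating $\widehat P$ by $\varrho e_1$ shows that its robust value is at least $-r/8+0.8\varrho-0.1W$. This exceeds the optimal value by at least $0.7W-r/4>0$. Hence every minimizer has $\tau<0.9$, and excess risk greater than $r/80$. ∎

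## 5. Concluding Remarks

Entropic regularization improves the statistical rate of transport-based DRO, as Wang, Gao and Xie anticipated for continuous distributions. Under finite Fisher information, the smallest valid Sinkhorn ball has explicit parameters, and its rates cannot be improved by any method.

Our results assume the quadratic cost, the Lebesgue reference measure, compact support and a sufficiently large dimension. Other costs, unbounded support and the exact behavior for $d\le6$ remain open. Theorem 1(III) also shows that smoothness beyond finite Fisher information does not reduce the order of the radius. It would be interesting to know whether a learned reference measure can exploit such smoothness.

# Supplement

## EC.1 Proof of Lemma 3

For a cube $K$, let $U_K$ be its uniform law and put $\tau_K=\mathrm{TV}(P_K,U_K)$.

**Lemma EC.1.** *For every $\ell>0$, we have $\sum_{K\in\mathcal K_\ell}P(K)\tau_K^2\le C\omega(\ell^2)$.*

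*Proof.* The relative entropy of the joint density $p(z)\varphi_t(y-z)$ with respect to $p_t(y)\varphi_t(y-z)$ equals $\omega(t)$. Relative entropy dominates squared Hellinger distance, so
$$\omega(t)\ge\iint\big(\sqrt{p(z)}-\sqrt{p_t(y)}\big)^2\varphi_t(y-z)\,dy\,dz.$$
Take $t=\ell^2$, and keep only the pairs $y,z$ in a common cube. For these pairs $\varphi_t(y-z)\ge c\ell^{-d}$. Hence
$$\omega(\ell^2)\ge c\sum_K\min_{b\in\mathbb R}\int_K(\sqrt p-b)^2=c\sum_KP(K)\Big(1-\Big(\int\sqrt{dP_K\,dU_K}\Big)^2\Big).$$
The last factor is at least $\tau_K^2$, by Le Cam's inequality. ∎

The next lemma says that a small redistribution of mass has quadratic cost, up to an error controlled by the distance from uniformity.

**Lemma EC.2.** *Let $K$ be a cube of side $\ell$, split into $2^d$ equal subcubes $K_i$. Let $\nu$ be an absolutely continuous law on $K$, and let $\mu=\sum_iw_i\,\nu(\cdot\mid K_i)$ be a probability measure. Put $\delta=\sum_i|w_i-\nu(K_i)|$ and $\tau=\mathrm{TV}(\nu,U_K)$. Then*
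$$W_2^2(\mu,\nu)\le C\ell^2(\delta^2+\delta\tau).$$

*Proof.* By scaling, assume $\ell=1$. If $\tau\ge2^{-d-1}$, the claim follows from $W_2^2\le d\delta$. Otherwise every $\nu(K_i)\ge2^{-d-1}$, so $|d\mu/d\nu-1|\le C\delta$.

Let $g$ be $\sqrt d$-Lipschitz, normalized so that $U_Kg=0$. Both $|g|$ and $|\nabla g|$ are bounded by $d$ on $K$. The $L^1$ Poincaré inequality on the cube gives
$$\nu|g|\le U_K|g|+C\tau\le C\,U_K|\nabla g|+C\tau\le C\,\nu|\nabla g|+C\tau.$$
Therefore
$$2(\mu-\nu)g-\tfrac12\nu|\nabla g|^2\le C\delta\big(\nu|\nabla g|+\tau\big)-\tfrac12(\nu|\nabla g|)^2\le C(\delta^2+\delta\tau).\tag{9}$$
The left side is unchanged by adding a constant to $g$, so (9) holds for every $\sqrt d$-Lipschitz function.

By Kantorovich duality, $\frac12W_2^2(\mu,\nu)=\mu\psi-\nu g_0$, where $g_0$ is $\sqrt d$-Lipschitz on $K$ and $\psi(x)-g_0(y)\le\frac12|x-y|^2$ on $K\times K$. Extend $g_0$ to $\mathbb R^d$ by composing it with the projection onto $K$, and put
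$$g_u(x)=\inf_y\Big\{g_0(y)+\frac{|x-y|^2}{2u}\Big\}.$$
Then $g_1\ge\psi$ on $K$. By the Hopf–Lax formula, $g_u(x)$ is Lipschitz in $(u,x)$, is $\sqrt d$-Lipschitz in $x$, and satisfies $\partial_ug_u=-\frac12|\nabla g_u|^2$ almost everywhere.

Let $m_u=(1-u)^2\nu+(1-(1-u)^2)\mu$. For almost every $u$,
$$\frac d{du}\,m_ug_u\le2(\mu-\nu)\big[(1-u)g_u\big]-\tfrac12\nu\big|\nabla\big((1-u)g_u\big)\big|^2.$$
Apply (9) and integrate over $u\in[0,1]$. ∎

*Proof of Lemma 3.* Fix $u\le2$. Apply Lemma EC.2 in each occupied cube $K\in\mathcal K_u$, with $\nu=P_K$ and with the empirical proportions of the subcubes as weights. These proportions are multinomial, so $\mathbb E[\delta_K^2\mid N_K]\le2^d/N_K$.

Use convexity and $\mathbb E\sqrt{N_K}\le\sqrt{nP(K)}$, and then Cauchy–Schwarz, the bound $|\mathcal K_u|\le(2/u)^d$ and Lemma EC.1. This gives
$$\mathbb EW_2^2(P^{u/2},P^u)\le Cu^2\sum_K\Big(\frac1n+\tau_K\sqrt{\frac{P(K)}n}\Big)\le C\Big(\frac{u^{2-d}}n+u^{2-d/2}\sqrt{\frac{\omega(u^2)}n}\Big).$$

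We have $P^u=P$ for $u\ge1$. By the triangle and Minkowski inequalities, it suffices to sum the square roots of these bounds over $u=2\ell,4\ell,\dots$ with $u<2$. The first terms form a geometric series, since $d\ge3$. Because $\omega$ is nondecreasing, the second terms sum to at most $Cn^{-1/4}\sqrt{J(2\ell)}$. ∎

## EC.2 Proof of Lemma 5

We first solve the problem in one large cube, with a kernel of unit variance. Let $\Omega=[0,L]^d$, where $L$ is a power of two. Let $U$ be the uniform law on $\Omega$, and put $m=U*\varphi$.

Regard $Q=Q^1$ as an operator from $L^2(m)$ to $L^2(U)$. Its kernel is $q(x,z)=\varphi(z-x)/m(z)$, and $\sup_{x\in\Omega}\|q(x,\cdot)\|_{L^2(m)}<\infty$ by the proof of Lemma 2. Thus $Q$ is a Hilbert–Schmidt contraction. Its adjoint $Q^*$ is a conditional expectation, and both operators preserve constants. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the nonzero singular values of $Q$ on mean-zero functions.

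**Lemma EC.3.** *We have $\sigma_1<1$ and*
$$\limsup_{L\to\infty}L^{-d}\sum_k\frac{\sigma_k^2}{1-\sigma_k^2}\le2c_d.$$

*Proof.* With respect to Lebesgue measure on $\Omega$, the operator $\mathcal A=QQ^*$ has the symmetric Markov kernel
$$\mathcal A(x,y)=\int\frac{\varphi(z-x)\varphi(z-y)}{(1_\Omega*\varphi)(z)}\,dz\ \ge\ \varphi_2(x-y).$$
Integrating over a unit cube in $\Omega$ that contains $x$ gives
$$(1_\Omega*\varphi)(z)\ge\varphi(z-x)\,e^{-\sqrt d|z-x|-d/2}.$$
Hence $\mathcal A(x,x)\le C$. By Cauchy–Schwarz and the Markov property, $\mathcal A^j(x,y)\le C$ for all $j\ge1$.

Fix $j$, and let $\mathrm{dist}(x,\partial\Omega)\to\infty$. The probability density $\mathcal A^j(x,\cdot)$ dominates the density of a Gaussian walk killed outside $\Omega$, whose mass tends to one. Therefore $\mathcal A^j(x,\cdot)-\varphi_{2j}(x-\cdot)\to0$ in $L^1$.

It follows that $\mathcal A^j(x,x)\to(4\pi j)^{-d/2}$. For $j=1$ this is dominated convergence. For $j\ge2$, use $\mathcal A^j(x,x)=\int\mathcal A^{j-1}(x,y)\mathcal A(x,y)\,dy$ and the uniform bound. Consequently,
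$$L^{-d}\,\mathrm{tr}\,\mathcal A^j\to(4\pi j)^{-d/2}.\tag{10}$$

We next count the singular values near one. Let $R\le L$ be a power of two, and let $g$ have mean zero on each of the $(L/R)^d$ subcubes of side $R$. Then
$$\langle g,(1-\mathcal A)g\rangle\ge c\iint_{|x-y|\le2\sqrt d}(g(x)-g(y))^2\,dx\,dy\ge c_0R^{-2}\|g\|^2.$$
For the second inequality, note that the double integral controls both the variance of $g$ on each unit cube and the differences between its averages on adjacent unit cubes. It remains to apply the Poincaré inequality on the grid graph $\{1,\dots,R\}^d$.

By the min–max principle, at most $(L/R)^d-1$ indices satisfy $1-\sigma_k^2<c_0R^{-2}$. Taking $R=L$ gives $\sigma_1<1$. Summing over the scales $R,2R,\dots$ shows that these indices contribute at most $CL^dR^{2-d}$ to the sum in the lemma.

For the other indices, use $\frac{\sigma^2}{1-\sigma^2}=\sum_{j=1}^{M-1}\sigma^{2j}+\frac{\sigma^{2M}}{1-\sigma^2}$. We obtain
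$$\sum_k\frac{\sigma_k^2}{1-\sigma_k^2}\le\sum_{j=1}^{M-1}\mathrm{tr}\,\mathcal A^j+\frac{R^2}{c_0}\,\mathrm{tr}\,\mathcal A^M+CL^dR^{2-d}.$$
Apply (10), then let $M\to\infty$, and then let $R\to\infty$. ∎

**Lemma EC.4.** *Let $\theta>0$, and let $L$ be a sufficiently large power of two. There are $\tau_0\in(0,\frac12)$ and $N_0$ with the following property. Let $\nu$ be a law on $\Omega$ with $\mathrm{TV}(\nu,U)\le\tau_0$, and let $\widehat\nu$ be the empirical law of $N\ge N_0$ samples from $\nu$. Then there is a kernel with $d\gamma_x/dQ_x\in[\frac12,\frac32]$ whose output $\nu'=\int\gamma_x\,d\widehat\nu(x)$ satisfies*
$$N\,\mathbb E\int\mathrm{KL}(\gamma_x\|Q_x)\,d\widehat\nu(x)\le(c_d+\theta)L^d,\qquad N\,\mathbb EW_2^2(\nu',\nu*\varphi)\le\theta.$$

*Proof.* Let $\psi_k\in L^2(m)$ be the orthonormal singular functions, and put $g_k=Q\psi_k$. Then
$$Ug_k=0,\qquad U(g_kg_l)=\sigma_k^2\,1_{k=l},\qquad Q^*g_k=\sigma_k^2\psi_k.$$
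Each $g_k$ is bounded on $\Omega$ by Cauchy–Schwarz, and hence each $\psi_k$ is bounded. Fix $M$, and define
$$\xi_k=(\widehat\nu-\nu)g_k,\qquad f=-\sum_{k\le M}\frac{\xi_k\psi_k}{1-\sigma_k^2},\qquad \frac{d\gamma_x}{dQ_x}(z)=1+f(z)-Qf(x).$$
If $\max_{k\le M}|\xi_k|>N^{-1/3}$, replace all $\xi_k$ by zero. The density ratio is then $1+O(N^{-1/3})$ uniformly.

We compute limits as $N\to\infty$ and $\mathrm{TV}(\nu,U)\to0$ jointly. The variables $\sqrt N\xi_k$ have bounded fourth moments. The truncation therefore does not affect the limits, and empirical averages of bounded functions that multiply the $\xi_k$ may be replaced by their $U$-averages.

*Cost.* We have $\mathrm{KL}(\gamma_x\|Q_x)=(\frac12+o(1))\mathrm{Var}_{Q_x}f$ and
$$\int\mathrm{Cov}_{Q_x}(\psi_k,\psi_l)\,dU(x)=(1-\sigma_k^2)\,1_{k=l}.$$
Since $N\,\mathbb E\xi_k^2\to\sigma_k^2$, the expected cost multiplied by $N$ tends to $\frac12\sum_{k\le M}\sigma_k^2/(1-\sigma_k^2)$. By Lemma EC.3, for large $L$ this is at most $(c_d+\theta/2)L^d$, whatever the value of $M$.

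*Output.* As densities,
$$(\nu'-\nu*\varphi)(z)=(\widehat\nu-\nu)\varphi(z-\cdot)-\sum_{k\le M}\frac{\xi_k}{1-\sigma_k^2}\int\varphi(z-x)\big(\psi_k(z)-g_k(x)\big)\,d\widehat\nu(x).$$
The integral tends in probability to $(1-\sigma_k^2)m(z)\psi_k(z)$. Hence, for every $z$,
$$N\,\mathbb E(\nu'-\nu*\varphi)^2(z)\to m(z)^2\int\Big(q(x,z)-1-\sum_{k\le M}g_k(x)\psi_k(z)\Big)^2dU(x).$$

In the notation of Lemma 2, the left side is at most $C_{L,M}\,\varphi^+(z)^2$. Also $\nu*\varphi\ge\varphi^-$, and $\nu*\varphi\to m$ pointwise. Dominated convergence and the Hilbert–Schmidt expansion of $q$ give
$$N\,\mathbb E\chi^2(\nu'\|\nu*\varphi)\to\sum_{k>M}\sigma_k^2.$$
By (F4), the second claim holds once $M$ is large enough. ∎

*Proof of Lemma 5.* Use the grid of side $\ell=L\sqrt a$, and note that $n\ell^{d+2}\asymp1$ for fixed $L$. Call a cube *good* if $\tau_K\le\tau_0$ and $N_K\ge N_0$. In good cubes, use the rescaled kernel of Lemma EC.4. In all other cubes, use $Q^a_x$.

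We first count the cubes. Call a cube *thin* if $p$ vanishes on at least half of it. A thin cube has $\tau_K\ge\frac12$, so it is not good.

Let $K(x)$ be the cube containing $x$. By Lebesgue differentiation, for almost every $x$ with $p(x)=0$, the cube $K(x)$ is eventually thin. For almost every $x$ with $p(x)>0$, we have $\tau_{K(x)}\to0$ and $nP(K(x))\to\infty$. By dominated convergence, there are $(V+o(1))\ell^{-d}$ cubes that are not thin, and in expectation all but $o(\ell^{-d})$ of them are good.

On a thin cube, the Poincaré inequality gives $P(K)\le C\ell^2\int_K|\nabla\sqrt p|^2$. The gradient $\nabla\sqrt p$ vanishes almost everywhere on $\{p=0\}$. On $\{p>0\}$, the indicator of the union of the thin cubes tends to zero almost everywhere. The thin cubes therefore have total mass $o(\ell^2)$, and the expected number of samples in them is $o(n\ell^2)=o(\ell^{-d})$.

Altogether, the expected number of occupied cubes that are not good is $o(\ell^{-d})$.

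Now condition on the counts. Apply Lemma EC.4 in the good cubes and Lemma 2 in the other occupied cubes. Each cube has weight $N_K/n$, so convexity gives
$$\mathbb E\int\mathrm{KL}(\gamma_x\|Q^a_x)\,d\widehat P(x)\le\frac{(c_d+\theta)(V+o(1))}{na^{d/2}},\qquad \mathbb EW_2^2(\nu,P^\ell*\varphi_a)\le\frac{a\,(\theta+o(1))}{n\ell^d}.$$
Finally, by Lemma 3 and (8) with $s=1$,
$$\mathbb EW_2^2(P^\ell*\varphi_a,P_a)\le C'\big(L^{2-d}+L^{3-d/2}\big)a^2,$$
where $C'$ depends only on $d$, $I$ and the constants in $a\asymp n^{-2/(d+2)}$. Both exponents of $L$ are negative because $d\ge7$. Since $1/(na^{d/2})\asymp a$, the lemma follows from the triangle inequality after decreasing $\theta$ and increasing $L$. ∎

## EC.3 Proof of Theorem 3(I)

Fix a density $p^0$ on the unit cube that equals $1$ on $[\frac14,\frac34]^d$ and whose square root is smooth on $\mathbb R^d$. Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $\int\psi=0$ and $|\psi|\le1$. Put $h=n^{-1/(d+2s)}$.

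Choose $m\asymp h^{-d}$ disjoint cubes of side $h$ inside $[\frac14,\frac34]^d$. Let $\psi_j$ be the copy of $\psi(\cdot/h)$ supported in the $j$th cube. For $\varsigma\in\{\pm1\}^m$, define
$$p^\varsigma=p^0+u,\qquad u=\frac{h^s}{20}\sum_j\varsigma_j\psi_j.$$

*Membership in $\mathcal P(s,A)$.* We have $|u|\le h^sp^0/20$ and $|\nabla u|\le Ch^{s-1}p^0$. Hence $p^\varsigma_t\ge p^0_t/2$ and $|\nabla u_t|\le Ch^{s-1}p^0_t$. Cauchy–Schwarz also gives
$$|\nabla u_t|^2\le h^{2s}\,p^0_t\cdot\Big(p^0*\frac{|\nabla\varphi_t|^2}{\varphi_t}\Big),$$
and the last factor has integral $d/t$. For $t\le1$, therefore,
$$I(P^\varsigma_t)\le C\big(1+h^{2s}\min\{h^{-2},t^{-1}\}\big)\le Ct^{s-1}.$$
For $t>1$ the same bound follows from $I(P^\varsigma_t)\le d/t$. By (F1), every $P^\varsigma$ belongs to $\mathcal P(s,A_0)$ for some $A_0=A_0(d,s)$.

*The decision problem.* Let $\mathcal F$ consist of the losses
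$$f_\vartheta=c_1h^\alpha\sum_j\vartheta_j\psi_j,\qquad \vartheta\in[-1,1]^m.$$
Since $|f_\vartheta(x)-f_\vartheta(y)|\le c_1h^\alpha\min\{2,C|x-y|/h\}$, we have $[f_\vartheta]_\alpha\le1$ for small $c_1$. Under $P^\varsigma$, the excess risk of $f_\vartheta$ is at least $c\,h^{s+\alpha}Y$, where
$$Y=\frac1m\sum_j(1+\varsigma_j\vartheta_j)\in[0,2].$$

If $\varsigma$ and $\varsigma'$ differ in one coordinate, then $\chi^2(P^\varsigma\|P^{\varsigma'})\le h^{2s+d}/50=1/(50n)$. By Pinsker's inequality, the corresponding laws of the whole sample are within $1/10$ in total variation.

Now draw $\varsigma$ uniformly. Every decision rule $\hat\vartheta$ satisfies $\mathbb E\varsigma_j\hat\vartheta_j\ge-1/10$ for each $j$. Thus $\mathbb EY\ge0.9$, and so $\Pr\{Y\ge0.1\}\ge0.4$. The same probability bound holds for at least one fixed $\varsigma$, which proves the first claim.

For the second claim, minimize the certificate $R$ over the vertices of $[-1,1]^m$. The true optimum is a vertex, so this rule has excess risk at most $w$ with probability at least $2/3$. The first claim then forces $w\ge c\,h^{s+\alpha}$. ∎
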